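\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Greedy spanners are light in doubling metrics:\\ a proof without clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Borradaile, Le and Wulff-Nilsen that the greedy $(1+\epsilon)$-spanner has lightness $\epsilon^{-O(d)}$ in doubling dimension $d$. In place of a hierarchy of clusters we use one quantity: the least weight of a connected piece of the spanner that comes within distance $r$ of every input point. Two operations on a tree show that its decrease, as $r$ grows, pays for the spanner edges.
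\end{abstract}

\section{Introduction}

Let $G$ be the complete graph on the points of a finite metric space, with each edge weighted by the distance between its endpoints. A spanning subgraph $S$ is a \emph{$(1+\epsilon)$-spanner} if its shortest path distances satisfy $d_S(x,y)\le(1+\epsilon)d_G(x,y)$ for all $x,y$. Its \emph{lightness} is its total weight divided by that of a minimum spanning tree (MST) of $G$. Light spanners are a basic tool in approximation schemes for the traveling salesman problem~\cite{RS98,Gottlieb15}. The simplest construction is the \emph{greedy spanner}~\cite{ADDJS93}: scan the edges from lightest to heaviest, and keep an edge only if the edges kept so far stretch it by a factor of more than $1+\epsilon$.

A metric has \emph{doubling dimension} at most $d$ if $2^d$ balls of half the radius suffice to cover any given ball. We give a new proof of the following result, with explicit constants. All logarithms are in base $2$.

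\begin{theorem}[Borradaile, Le and Wulff-Nilsen~\cite{BLW19}]\label{thm:main}
In any finite metric of doubling dimension $d$, the lightness of the greedy $(1+\epsilon)$-spanner is $\epsilon^{-O(d)}$. More precisely, for every $0<\epsilon\le 1$ it is at most\footnote{A finite metric with at least two points has $d\ge1$, so the displayed bound is $\epsilon^{-O(d)}$ whenever $\epsilon$ is bounded away from $1$. This is the usual reading of the notation, and it is needed: the metric of a $4$-cycle gives lightness $4/3$ for all $\epsilon\le1$.}
\[
1+\frac{20}{\epsilon}\left\lceil\log\frac{40}{\epsilon}\right\rceil\left(\frac{128}{\epsilon}\right)^{2d}.
\]
\end{theorem}

The Euclidean case came first. Das, Heffernan and Narasimhan~\cite{DHN93} and Das, Narasimhan and Salowe~\cite{DNS95} bounded the lightness through the leapfrog property, and the book of Narasimhan and Smid~\cite{NS07} contains the complete argument. Le and Solomon~\cite{LS19} later improved the bound to $O(\epsilon^{-d}\log\frac1\epsilon)$ for fixed $d$. Subsets of $\mathbb{R}^d$ have doubling dimension $O(d)$, so our proof also gives the Euclidean bound $\epsilon^{-O(d)}$.

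For doubling metrics, Smid~\cite{Smid09} obtained lightness $O(\log n)$ on $n$ points. Gottlieb~\cite{Gottlieb15} removed the dependence on $n$ with a different spanner, of lightness $(d/\epsilon)^{O(d)}$. His construction decomposes the metric into parts with sparse spanning trees, and those trees into paths of low stretch. Filtser and Solomon~\cite{FS16} transferred his bound to the greedy spanner. Borradaile, Le and Wulff-Nilsen~\cite{BLW19} then proved Theorem~\ref{thm:main} by iterative clustering, a method that goes back to Chechik and Wulff-Nilsen~\cite{CW16}. Le and Solomon~\cite{LS20} developed this method into a general framework. For fixed $d$ it yields spanners of lightness $\tilde O(\epsilon^{-(d+1)})$, which La et al.~\cite{La25} showed to be optimal up to logarithmic factors. As far as we know, all previous proofs of Theorem~\ref{thm:main} build a hierarchy of clusters, and recent applications such as~\cite{BCF26} use the theorem as a black box. Our aim is simplicity. As in~\cite{BLW19}, we do not optimize the constant in the exponent.

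\subsection{Techniques}

In a clustering proof, the clusters of each scale are assembled in several phases from those of the scale below. Each kind of cluster must be shown to have small diameter, to retain enough credit for later scales, and to have its incident spanner edges paid for.

We instead consider the least weight $\Phi(r)$ of a connected piece of the spanner that comes within distance $r$ of every input point, using only MST edges and edges of weight at most $r$. Since $\Phi$ is defined as an optimum, there is no invariant to carry from one scale to the next. We only have to show that any solution for a small radius can be shortened when the radius grows. Fix a set of spanner edges of weight about $\ell$ that are far from each other, and let $r$ be about $\epsilon\ell$. Cutting the solution back by $r$ at its leaves saves $r$ for every branching point that remains, and this pays for the edges near branching points. Each of the other edges can be exchanged for a longer stretch of the solution, which again saves $r$. The savings telescope over the scales.

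Several ingredients have precedents. Handling branching points and long paths separately, and using packing to count the edges of one scale in one place, are ideas from~\cite{BLW19}. Le and Solomon~\cite{LS20} pay for edges with the drop of a potential, which in their case is defined on the clusters. Comparing isolated edges with a shortest connecting network is in the spirit of~\cite{DNS95}, and Gottlieb~\cite{Gottlieb15} charges shortcuts to the longer paths they replace. The quantity $\Phi$ is a graph version of the length of a \emph{maximal distance minimizer}~\cite{CT22}, and cutting back leaves is the trimming operation on real trees (see~\cite{EPW06}). Our contribution is to use $\Phi$ as the potential, which makes the clusters unnecessary.

Throughout, $V$ is the set of input points, $w(\cdot)$ denotes weight, $0<\epsilon\le1$, and $S$ is the greedy $(1+\epsilon)$-spanner of $G$. We need only the following standard facts about $S$ (see~\cite{ADDJS93} and~\cite[Fact 6.1]{LS19}). Their short proofs are included in Appendix~\ref{app:greedy}.

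\begin{lemma}\label{lm:greedy}
The graph $S$ is a $(1+\epsilon)$-spanner and contains an MST $T$ of $G$. For every edge $e=uv$ of $S$, each $u$-to-$v$ walk in $S$ that avoids $e$ has weight more than $(1+\epsilon)w(e)$.
\end{lemma}

\section{Assigning a potential to each scale}

For an integer $i$, let $E_i$ be the set of edges of $S\setminus T$ with weight in $(2^i,2^{i+1}]$. Choose one endpoint of each edge as its \emph{anchor}. A set $F\subseteq E_i$ is \emph{separated} if the anchors of any two of its edges are at distance more than $6\cdot2^i$ in $G$. The following packing argument is our only use of the doubling dimension.

\begin{lemma}\label{lm:packing}
There is a separated set $F_i\subseteq E_i$ with $|E_i|\le\Delta|F_i|$, where $\Delta=(128/\epsilon)^{2d}$.
\end{lemma}
\begin{proof}
Let $\ell=2^i$ and let $F_i$ be a maximal separated set. Every edge of $E_i$ has both endpoints in the ball of radius $8\ell$ around the anchor of some edge of $F_i$. It suffices to show that such a ball contains at most $\Delta$ edges of $E_i$.

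Halving the radius $\lceil\log(64/\epsilon)\rceil$ times, we cover the ball by at most $(128/\epsilon)^d$ small balls of radius at most $\epsilon\ell/8$. If there were more than $\Delta$ edges, two of them, $uv$ and $xy$, would have $u,x$ in a common small ball and $v,y$ in a common small ball. Say $w(xy)\le w(uv)$. The shortest paths in $S$ from $u$ to $x$ and from $y$ to $v$ each have weight at most $(1+\epsilon)\epsilon\ell/4\le\epsilon\ell/2$, so neither contains $uv$. Together with $xy$ they form a $u$-to-$v$ walk that avoids $uv$ and has weight at most $w(uv)+\epsilon\ell\le(1+\epsilon)w(uv)$. This contradicts Lemma~\ref{lm:greedy}.
\end{proof}

From now on we regard each edge $e$ of $S$ as a segment of length $w(e)$. A \emph{point} of $S$ may lie in the interior of an edge, and $d_S$ is the shortest path distance between points. A \emph{network} is a nonempty connected subgraph of a finite subdivision of $S$. We identify a network with its set of points, and we subdivide further whenever we need a point to be a vertex. A \emph{branching point} of a network is a point of degree at least $3$ in it.

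\begin{definition}[Backbone]
For $r>0$, let $S_r$ consist of $T$ and all edges of $S$ of weight at most $r$. An \emph{$r$-backbone} is a network $X\subseteq S_r$ such that $d_S(x,X)\le r$ for every $x\in V$. The \emph{potential} $\Phi(r)$ is the infimum of $w(X)$ over all $r$-backbones $X$.
\end{definition}

The tree $T$ is an $r$-backbone for every $r$, and an $r$-backbone is also an $r'$-backbone for $r'\ge r$. Hence $\Phi$ is non-increasing and $0\le\Phi\le w(T)$. Our main lemma says that separated edges force it to drop.

\begin{lemma}\label{lm:main}
Let $\ell=2^i$ and $r=\epsilon\ell/10$. If $F\subseteq E_i$ is separated, then $r|F|\le\Phi(r)-\Phi(4\ell)$.
\end{lemma}

We first deduce the theorem, and prove the lemma in Section~\ref{sec:shorten}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\log(40/\epsilon)\rceil$, so that $2^{i+2-k}\le\epsilon2^i/10$. Lemmas~\ref{lm:packing} and~\ref{lm:main} and the monotonicity of $\Phi$ give
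\[
w(E_i)\le2^{i+1}\Delta|F_i|\le\frac{20\Delta}{\epsilon}\Bigl(\Phi(2^{i+2-k})-\Phi(2^{i+2})\Bigr).
\]
Sum over a finite interval of integers that contains every $i$ with $E_i\ne\emptyset$. Within each residue class of $i$ modulo $k$, the differences telescope to at most $w(T)$. Therefore $w(S)\le(1+20k\Delta/\epsilon)\,w(T)$.
\end{proof}

\section{Shortening a backbone}\label{sec:shorten}

Let $\ell$, $r$ and $F$ be as in Lemma~\ref{lm:main}, and let $X$ be any $r$-backbone. We will turn $X$ into a $4\ell$-backbone of weight at most $w(X)-r|F|$.

\subsection{Trimming the leaves}

\begin{claim}\label{clm:trim}
There is a network $Y\subseteq X$ such that $d_S(x,Y)\le2r$ for every $x\in V$ and $w(Y)\le w(X)-rb$, where $b$ is the number of branching points of $Y$.
\end{claim}
\begin{proof}
For each $x\in V$, make a nearest point of $X$ a vertex. A spanning tree of $X$ is then still an $r$-backbone, so we may assume that $X$ is a tree. Root it at any vertex. Let $Y$ consist of the root and all points from which $X$ has a downward path of length $r$. Then $Y$ is closed under taking ancestors, and is a subtree of a subdivision of $X$. Walking upward from any point of $X$, we reach $Y$ within distance $r$. Hence $d_S(x,Y)\le2r$ for every $x\in V$.

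Below each non-root leaf of $Y$ hangs a path of length $r$ in $X$ that meets $Y$ only at that leaf. These paths are disjoint, since none of these leaves is an ancestor of another. There are at least $b$ of them, because a tree with $b\ge1$ branching points has at least $b+2$ leaves.
\end{proof}

\subsection{Exchanging edges}

For $e\in F$, let $B_e$ be the set of points of $S$ within $d_S$-distance $3\ell$ of the anchor of $e$. These balls are pairwise disjoint, since $F$ is separated and $d_S\ge d_G$ on $V$. Call $e$ \emph{free} if $B_e$ contains no branching point of $Y$. At least $|F|-b$ edges of $F$ are free.

\begin{claim}\label{clm:exchange}
Let $e=uv$ be a free edge with anchor $u$, and let $Z\subseteq S_{4\ell}$ be a network that agrees with $Y$ inside $B_e$. Then there is a network $Z'\subseteq S_{4\ell}$ that agrees with $Z$ outside $B_e$, contains $u$, and has $w(Z')\le w(Z)-r$.
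\end{claim}
\begin{proof}
Choose points $u',v'\in Y$ within distance $2r$ of $u$ and $v$, respectively. Let $A_u$ and $A_v$ be shortest paths in $S$ from $u'$ to $u$ and from $v$ to $v'$. The $u'$-to-$v'$ walk $A$ formed by $A_u$, $e$ and $A_v$ satisfies
\[
w(A)\le w(e)+4r<3\ell .
\]
Thus $A\subseteq B_e$, and in particular $u',v'\in Z$. Also $A\subseteq S_{4\ell}$. Indeed, an edge of $S$ that $A$ traverses entirely has weight less than $3\ell$, and an edge that it traverses only in part has $u'$ or $v'$ in its interior, so it belongs to $S_r$.

Let $P$ be a simple $u'$-to-$v'$ path in $Z$. We have $e\notin S_r$, because $e\notin T$ and $w(e)>r$. So $Y$ misses the interior of $e$, and since $e\subseteq B_e$, so do $Z$ and $P$. The paths $A_u$ and $A_v$ miss it too, as they are shorter than $e$ and neither starts or ends in its interior. Hence $A_u$, $P$ and $A_v$ form a $u$-to-$v$ walk that avoids $e$. By Lemma~\ref{lm:greedy} and $\epsilon w(e)>10r$,
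\[
w(P)>(1+\epsilon)w(e)-4r>w(e)+5r .
\]

Let $Q$ be the initial subpath of $P$ of length exactly $w(e)+5r$, and let $q$ be its last point. Every point of $Q$ is within distance $w(e)+7r<3\ell$ of $u$. So $Q\subseteq B_e$, and $Z$ agrees with $Y$ in a neighborhood of $Q$. Since $e$ is free, every interior point of $Q$ has degree $2$ in $Z$.

Obtain $Z'$ from $Z$ by deleting the interior of $Q$ and then adding $A$. After the deletion, every remaining point is still connected to $u'$ or to $q$. These two points are joined in $Z'$ by $A$, followed by the part of $P$ from $v'$ back to $q$. Thus $Z'$ is connected. It contains $u$, it differs from $Z$ only inside $B_e$, and $w(Z')\le w(Z)-w(Q)+w(A)\le w(Z)-r$.
\end{proof}

\subsection{Showing that the potential drops}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
Start with $Z=Y$ and apply Claim~\ref{clm:exchange} to the free edges one at a time. The balls $B_e$ are disjoint, so the current network still agrees with $Y$ inside $B_e$ when we reach $e$, and no later step removes the anchor of $e$. The final network $Z^*\subseteq S_{4\ell}$ therefore contains the anchors of all free edges, and by Claim~\ref{clm:trim},
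\[
w(Z^*)\le w(Y)-r(|F|-b)\le w(X)-r|F| .
\]

Let $x\in V$, and choose $y\in Y$ with $d_S(x,y)\le2r$. Either $y\in Z^*$, or $y$ lies in $B_e$ for some free edge $e$ and is within distance $3\ell$ of its anchor. In both cases $d_S(x,Z^*)\le2r+3\ell\le4\ell$. So $Z^*$ is a $4\ell$-backbone, and $\Phi(4\ell)\le w(X)-r|F|$. Taking the infimum over $X$ proves the lemma.
\end{proof}

\appendix
\section{Greedy spanners}\label{app:greedy}

The greedy algorithm starts from $S=(V,\emptyset)$ and examines the edges of $G$ by non-decreasing weight, breaking ties arbitrarily. It adds the edge $xy$ exactly when the current graph has $d_S(x,y)>(1+\epsilon)w(xy)$.

\begin{proof}[Proof of Lemma~\ref{lm:greedy}]
Once $xy$ has been examined, $d_S(x,y)\le(1+\epsilon)w(xy)$. So the output is a $(1+\epsilon)$-spanner. An edge that joins two components of the current graph is always added, and no other edge changes the components. The edges that join components are therefore those chosen by Kruskal's algorithm, and they form an MST $T$.

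A $u$-to-$v$ walk in $S$ that avoids $e=uv$ contains a simple $u$-to-$v$ path $P$, which forms a cycle $C$ with $e$. Let $f$ be the edge of $C$ that was added last, so that $w(f)\ge w(e)$. The rest of $C$ was present when $f$ was added, and hence $w(C)-w(f)>(1+\epsilon)w(f)$. It follows that
\[
w(P)=w(C)-w(e)\ge w(C)-w(f)>(1+\epsilon)w(f)\ge(1+\epsilon)w(e).\qedhere
\]
\end{proof}

\end{document}
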